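\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{stm}{\par\addvspace{\bigskipamount}\refstepcounter{equation}\noindent{\bf(\theequation)}\ \itshape}{\par\addvspace{\bigskipamount}}
\newcommand{\re}[1]{{\bf(\ref{#1})}}
\newcommand{\pf}{{\em Proof}}
\newcommand{\fp}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\co}{\mathcal O}
\newcommand{\cb}{\mathcal B}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\be}{\mathbf E}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\DeclareMathOperator*{\Coeff}{Coeff}

\begin{document}

\noindent{\LARGE\bf Linear systems singular along a curve}\\[4pt]
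{\LARGE\bf and the range of Thaddeus's formula}

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

Fix a line bundle $\La$ of degree $d\ge3$ on a smooth complex projective curve $X$ of genus $g\ge2$, and embed $X$ in $\Pj H^1(\La^{-1})$ by $|K\La|$. For $m,n\ge0$, let $V_{m,n}=V_{m,n}(\La)$ be the space of forms of degree $m+n$ with multiplicity at least $n$ along $X$. Put
$$h=(d-2)m-2n,\qquad h'=2g-2-d-h,\qquad e=\left[\frac{d+2g-2}{4}\right],$$
$$T(g,d,m,n)=\Coeff_{t^{m+n}}\ \frac{\big(1-(2m+3)(1-t)t^{m+1}-t^{2m+3}\big)^g}{(1-t^{m+2})^{h+1}(1-t^{m+1})^{h'+1}(1-t)^{d+g-1}}.$$
Thaddeus \cite[(7.8)]{th}, using a residue computation of Zagier, proved that $\dim V_{m,n}=T(g,d,m,n)$ when $h>2g-2-d$, and that $V_{m,n}=0$ when $d\ge2g$ and $h<0$. This contains the rank 2 Verlinde formula and gives every $\dim V_{m,n}$ for $d\ge2g$. For smaller $d$ it leaves out a region which grows with the genus.

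This paper finds all quadruples $(g,d,m,n)$ for which $\dim V_{m,n}$ is independent of $X$ and $\La$, and computes the dimension for each of them. The full statement is \re{main}. It has three main parts.

1. The formula $\dim V_{m,n}=T(g,d,m,n)$ holds whenever $h\ge-1$, however large the genus may be \re{formula}.

2. There is an analogue of Clifford's theorem: if $d\le2g$ and $n>em$, then $V_{m,n}=0$ \re{cliff}. In other words, a hypersurface of multiplicity $n$ along $X$ has degree at least $n(1+1/e)$. For every $g$ and $d\le 2g$ this bound is attained on hyperelliptic curves.

3. Between these two ranges no formula in $g,d,m,n$ can exist, unless $d=2g-1$. If $d\le2g-2$, $h\le-2$ and $n\le em$, then $\dim V_{m,n}(\La)$ is a nonconstant function of $\La$ on every hyperelliptic curve \re{jump}. If moreover $h=-2$, it is nonconstant on every curve. So for $d\le 2g-2$ the bound $h\ge-1$ is sharp on each $X$ separately.

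We also compute every $\dim V_{m,n}(\La)$ when $d=2g-1$ or $2g-2$. For $d\le2g-3$ we do not determine the values taken in the third range, even for general $X$ and $\La$.

The closest earlier results concern the first part. The case $n=1$ is Castelnuovo's theorem on projective normality, and low powers of the ideal sheaf were studied by Rathmann \cite{ra} and Vermeire \cite{ve}. Bertram \cite{b1} proved that $\mathcal I_X^n(m+n)$ has no higher cohomology for $n\le m+1$ if $d>(2g+8)/3$. He proved the same for $d\ge5$ outside a finite set of $(m,n)$ which grows with $g$. When $m=1$, the space $V_{1,n}$ consists of the equations of lowest degree of a secant variety, and $h\ge-1$ is exactly the range in which Ein, Niu and Park \cite{enp} showed that variety to be arithmetically Cohen--Macaulay. As for the second part, Bertram \cite[\S1]{b2} asked for the least ratio of degree to multiplicity when $d<2g-2$. We obtain its minimum over all $X$ and $\La$.

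In \S1 we replace Thaddeus's moduli spaces by the stack of all pairs, on which $T$ is an Euler characteristic. In \S2 we show that the higher cohomology vanishes, using Teleman's Borel--Weil--Bott theorem \cite{t1} in place of Kodaira vanishing. The local cohomology argument of \S1 is that of \cite[\S2]{t2}. The idea of proving a vanishing theorem on the stack of bundles by working locally over powers of the curve is taken from Teleman's appendix to \cite{hl}. The next three sections use only projective geometry. In \S3 we restrict forms to the span of a dependent set of points of $X$. This leads to the Clifford bound in \S4, and to forms which do not deform with $\La$ in \S5. The two borderline degrees are treated in \S6, and the results are assembled in \S7.

We keep the notation of \cite{th} where possible. Thus $X_i$ is a symmetric product, $\Delta\subset X_i\times X$ is the universal divisor, and $\pi$ is the projection along $X$ or a power of $X$. Projective spaces parametrize lines, and pullback and tensor signs are often dropped. We write $K$ for the canonical bundle of $X$, and $W$ for $H^1(\La^{-1})=H^0(K\La)^*$.

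\section{The stack of all pairs}

For $\La$ of any degree, let $\cb=\cb(\La)$ be the stack of rank 2 bundles $E$ on $X$ with an isomorphism $\wedge^2E\cong\La$. It is smooth of dimension $3g-3$. Let $\be$ be the universal bundle and $\Theta=\det^{-1}R\pi_*\be$. Since $\wedge^2\be_x$ is trivial for $x\in X$, the isomorphism $\cb(\La)\cong\cb(\La A^2)$ given by a line bundle $A$ preserves $\Theta$.

For a positive rational number $\s\notin\frac12\Z$, let $\cb_\s\subset\cb$ consist of the bundles with no line subbundle of degree $>d/2+\s$. It is open and of finite type. Its complement is a union of Harder--Narasimhan strata of codimension $>2\s$. We will pass to such open sets by means of the following standard fact, which holds because local cohomology vanishes in degrees below the codimension.

\begin{stm}\label{depth}
Removing a closed substack of codimension $\ge q+2$ from a smooth stack does not change $H^q$ of a vector bundle.
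\end{stm}

Let $f:\cp\to\cb$ be the stack of bundles together with a line of sections. A family over $S$ consists of an object $E$ of $\cb(S)$, a line bundle $\ell$ on $S$, and a map $\phi:\ell\to E$ which is nonzero on each fibre of $S\times X\to S$. No stability condition is imposed. Write $\co(1)=\ell^{-1}$.

Over $\cb_\s$ we may represent $R\pi_*\be$ by a complex of vector bundles $C=[C^0\to C^1]$. For example, take $\pi_*\be(D)\to\pi_*(\be(D)|_D)$ for a large effective divisor $D$. Then $f^{-1}(\cb_\s)$ is the zero scheme of the tautological section of $C^1(1)$ on $\Pj C^0$.

\begin{stm}\label{smooth}
This section is transverse to the zero section. In particular $\cp$ is smooth of dimension $d+g-2$.
\end{stm}

\pf. As in \cite[(2.1)]{th}, the cokernel of its derivative at $(E,\phi)$ is the cokernel of $\phi:H^1(\End_0E)\to H^1(E)$. This vanishes because $\phi:\End_0E\to E$ is generically surjective. \fp

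The pairs which are $\s$-stable in the sense of \cite[(1.1)]{th} are those for which $E\in\cb_\s$ and $\phi$ has fewer than $d/2-\s$ zeros. For $\s<d/2$ they form a $\mu_2$-gerbe over Thaddeus's smooth projective variety $M(\s,\La)$, whose universal bundle pulls back to $\be(1)$. Pulling back to this gerbe does not change coherent cohomology.

The zero scheme of the universal section is finite over $\cp$. Let $\cs_i$ be the stratum of its flattening stratification where it has length $i$. Then $\cs_i$ classifies a divisor $D\in X_i$, a line $\ell$, and an extension
\begin{equation}\label{ext}
0\longrightarrow\ell(D)\longrightarrow E\longrightarrow\ell^{-1}\La(-D)\longrightarrow0.
\end{equation}
So if $A^0\to A^1$ is a complex of vector bundles on $X_i$ representing $R\pi_*\La^{-1}(2\Delta)$, then $\cs_i$ is the quotient stack $[A^1(-2)/A^0(-2)]$ over $X_i\times B\Gm$. Following \cite{th}, put
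$$W_i^-=\pi_*\co_\Delta\La(-\Delta),\qquad W_i^+=R^1\pi_*\La^{-1}(2\Delta),$$
$$L_i=\det\nolimits^{-1}R\pi_*\La(-\Delta)\otimes\det\nolimits^{-1}R\pi_*\co(\Delta).$$
When $i<d/2$, the stratum $\cs_i$ is just the total space of the vector bundle $W_i^+(-2)$.

\begin{stm}\label{normal}
For every $i\ge0$, the stratum $\cs_i$ is smooth of codimension $i$, with normal bundle $W_i^-(2)$. The restriction of $\Theta$ to it is $L_i(2i-d)$.
\end{stm}

\pf. The description above shows that $\cs_i$ is smooth of dimension
$$i-1-\chi(\La^{-1}(2D))=d+g-2-i.$$
In a local frame adapted to \re{ext} we have $\phi=(s,0)$, where $s$ is an equation for $D$. A first-order deformation has the form $(s+\varepsilon a,\varepsilon b)$, and its zero scheme is flat if and only if $s$ divides $b$. Changing the extension of the frame changes $b$ by a multiple of $s$. Hence $b|_D$ defines a fibrewise injective map from the normal bundle to $W_i^-(2)$. Both have rank $i$, so this is an isomorphism. The last assertion follows by taking determinants of cohomology in \re{ext}. \fp

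\begin{stm}\label{h0}
$H^0(\cp;\Theta^m(h))=V_{m,n}$. This is true for all integers $m,n$, if for $n<0$ we take $V_{m,n}$ to be the space of all forms of degree $m+n$.
\end{stm}

\pf. By \cite[(3.19)]{th}, the blow-up $M_1$ of $\Pj W$ along $X$ is one of the spaces $M(\s,\La)$. By \cite[(5.4)]{th}, $V_{m,n}$ is the space of sections on $M_1$ of
$$\det\nolimits^{-m}R\pi_*\be(1)\otimes(\wedge^2\be(1)_x)^{(d-g)m-n}=\Theta^m(h).$$
The pairs missing from $M_1$ are those in the cone over $X$ in $\cs_0=[W/\Gm]$, the split extensions in $\cs_1$, and those in $\cs_i$ for $i\ge2$. These have codimension $\ge2$, so \re{depth} applies. \fp

\begin{stm}\label{euler}
If $m,n\ge0$ and $h>-d$, then $H^*(\cp;\Theta^m(h))$ is finite-dimensional, with Euler characteristic $T(g,d,m,n)$.
\end{stm}

\pf. The union $\cp_{\le i}=\cs_0\cup\dots\cup\cs_i$ is open and of finite type, and $\cs_i$ is closed in it. The only local cohomology sheaf of $\Theta^m(h)$ along $\cs_i$ is the $i$th. Filter it by order of pole. By \re{normal} the graded pieces are the pullbacks from $X_i\times B\Gm$ of
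\begin{equation}\label{piece}
L_i^m\otimes\wedge^iW_i^-\otimes S^jW_i^-\otimes\co(2j-2p_i),\qquad j\ge0,
\end{equation}
where $p_i=m+n-(m+1)i$.

The cohomology of such a pullback is computed by tensoring with the functions on the nerve $A^1(-2)\times A^0(-2)^{\bullet}$, keeping the part of weight $0$, and taking cohomology on $X_i$. These functions involve only the twists $\co(2k)$ with $k\ge0$. So if $p_i<0$, there is no cohomology with supports in $\cs_i$.

If $p_i\ge0$, then $i<d/2$, because the hypothesis says that $2(m+n)<(m+1)d$. The functions on $\cs_i$ are then $\bigoplus_kS^k(W_i^+)^*(2k)$, and only $k=p_i-j$ contributes to the cohomology of \re{piece}. Hence the cohomology with supports in $\cs_i$ is finite-dimensional, with Euler characteristic $(-1)^iN_i$, where
$$N_i=\chi\big(X_i;\ L_i^m\otimes\wedge^iW_i^-\otimes S^{p_i}(W_i^-\oplus(W_i^+)^*)\big).$$
Thus the cohomology over $\cp_{\le i}$ is finite-dimensional and independent of $i$ for large $i$. By \re{depth} it equals the cohomology over $\cp$, whose Euler characteristic is therefore $\sum_{p_i\ge0}(-1)^iN_i$.

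These $N_i$ are the numbers so named in \cite[\S6]{th}. Fix $g,m,n$. By \cite[(6.9), (7.8)]{th}, the sum equals $T(g,d,m,n)$ for all large $d$. Its range does not depend on $d$. For $d>2i$, each $N_i$ is a polynomial in $d$ by Riemann--Roch, since the Chern characters of $L_i$ and $W_i^\pm$ are polynomials in $d$. As $T$ is also a polynomial in $d$, the equality holds for the given $d$. \fp

\section{Its higher cohomology}

We use the following case of Teleman's theorem \cite{t1}, which is also proved in \cite[\S9]{t2}.

\begin{stm}\label{tel}
Let $k\ge0$, let $y_1,\dots,y_r\in X$ be distinct, and let $0\le c_j\le k$. Then on the stack $\cb(\co)$ of ${\rm SL}_2$-bundles, $\Theta^k\otimes\bigotimes_jS^{c_j}\be_{y_j}$ has no higher cohomology.
\end{stm}

The usual reflection argument extends this to all weights and determinants. We include it in order to cover odd degree.

\begin{stm}\label{bott}
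For any $\La$, any $k\ge0$, distinct $y_j$, and any $c_j\ge0$,
$$H^q\Big(\cb(\La);\ \Theta^k\otimes\bigotimes_jS^{c_j}\be_{y_j}\Big)=0\qquad\text{for}\quad q>\sum_j\Big[\frac{c_j}{k+2}\Big].$$
\end{stm}

\pf. Consider the stack of inclusions $E'\subset E$ with $E\in\cb(\La)$ and quotient $Q$ of length 1 at a point $y$. It is a $\Pj^1$-bundle over both $\cb(\La)$ and $\cb'=\cb(\La(-y))$. The tautological quotients of $\be_y$ and $\be'_y$ are $Q$ and $Q^{-1}$, and $\Theta'=\Theta Q$. Let $G$ be a product of symmetric powers at points other than $y$. Pushing $\Theta^kQ^cG=\Theta'^kQ^{c-k}G$ forward both ways gives
$$H^q(\cb;\Theta^kS^c\be_y\,G)=\begin{cases}H^q(\cb';\Theta'^kS^{k-c}\be'_y\,G)&\text{if }c\le k,\\ 0&\text{if }c=k+1,\\ H^{q-1}(\cb';\Theta'^kS^{c-k-2}\be'_y\,G)&\text{if }c\ge k+2.\end{cases}$$
The last two lines reduce us by induction to the case where all $c_j\le k$. The first line, with $c=0$ at a new point, allows us to make $\deg\La$ even. Tensoring by a square root of $\La^{-1}$ then reduces us to \re{tel}. \fp

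Next we let the points move. Higher cohomology appears only where they collide, and this happens in high enough codimension.

\begin{stm}\label{power}
Let $k,a\ge0$ and let $M$ be any line bundle on $X$. Then
$$H^p\big(\cb\times X^a;\ \Theta^k\otimes(\be M)^{\boxtimes a}\big)=0\qquad\text{for}\quad p>a.$$
\end{stm}

\pf. Fix $p>a$. We first replace $\cb$ by something proper. Choose $\s$ with $2\s\ge p+2$. After replacing $\La$ by $\La A^2$ and $M$ by $MA^{-1}$, we may assume that $d/2-\s\ge p+2$ and that $f$ is a projective bundle over $\cb_\s$. The stack $\cm$ of $\s$-stable pairs is obtained from this projective bundle by removing the $\cs_i$ with $i>d/2-\s$. By \re{depth} and \re{normal}, for any smooth variety $Y$, pullback from $\cb\times Y$ to $\cm\times Y$ preserves the cohomology of vector bundles in degrees $\le p$.

Let $R^q$ be the $q$th direct image of our bundle under $\cm\times X^a\to X^a$, where $q\le p$. Consider a point of $X^a$ with $r$ distinct coordinates $y_j$, occurring $a_j$ times each. Over it the bundle is $\Theta^k\otimes\bigotimes_j\be_{y_j}^{\otimes a_j}$, a direct sum of bundles as in \re{bott} with $c_j\le a_j$. Since $[a_j/2]\le a_j-1$, its $H^q$ vanishes if $q>a-r$.

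Cohomology and base change applies, because $\cm$ is a $\mu_2$-gerbe over a projective variety. So $R^q$ is supported where $r\le a-q$, which is a set of dimension $\le a-q<p-q$. Hence $H^{p-q}(X^a;R^q)=0$ for all $q$, and the Leray spectral sequence gives the result. \fp

\begin{stm}\label{vanish}
If $m\ge1$, then $H^q(\cp;\Theta^m(h))=0$ for all $q\ge\max(1,-h)$.
\end{stm}

\pf. Fix such a $q$, and take $\s$ so large that $f^{-1}(\cb_\s)\supset\cp_{\le q+1}$. By \re{depth} we may work on $f^{-1}(\cb_\s)$. By \re{smooth}, its sheaf $\co(h)$ is resolved on $\Pj C^0$ by the Koszul complex, which has $\wedge^j(C^1)^*\otimes\co(h-j)$ in degree $-j$. Let $r_0,r_1$ be the ranks of $C^0,C^1$, so that $r_1-r_0=h+h'$.

The terms with $j\le h$ form a subcomplex and have no higher direct images on $\cb_\s$. The direct image of this subcomplex is $S^h(C^*)$, the symmetric power of the dual complex.

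The terms of the quotient complex have direct images only in degree $r_0-1$. By relative duality, the derived direct image of the quotient is the complex with
$$\wedge^j(C^1)^*\otimes S^{j-h-r_0}C^0\otimes\det C^0=\wedge^iC^1\otimes S^{h'-i}C^0\otimes\Theta^{-1},\qquad i=r_1-j,$$
in degree $r_0-1-j=i-1-h-h'$. We obtain an exact triangle
$$\Theta^m\otimes S^h(C^*)\longrightarrow Rf_*\Theta^m(h)\longrightarrow\Theta^{m-1}\otimes S^{h'}C\,[1+h+h'],$$
where negative symmetric powers are zero.

In characteristic 0 a symmetric power is a summand of the tensor power. Moreover $C=R\pi_*\be$, and $C^*=R\pi_*(\be K\La^{-1})[1]$ by Serre duality. So by the K\"unneth formula, the groups $H^q$ of the two outer terms are summands of
$$H^{q+h}\big(\cb_\s\times X^h;\ \Theta^m(\be K\La^{-1})^{\boxtimes h}\big)\quad\text{and}\quad H^{q+1+h+h'}\big(\cb_\s\times X^{h'};\ \Theta^{m-1}\be^{\boxtimes h'}\big).$$
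For $\s$ large, \re{depth} allows us to replace $\cb_\s$ by $\cb$ in these two groups. Both then vanish by \re{power}, since $q>0$ and $q+1+h>0$. \fp

\begin{stm}\label{formula}
If $m,n\ge0$ and $h\ge-1$, then $\dim V_{m,n}=T(g,d,m,n)$.
\end{stm}

\pf. If $m=0$, then $n=0$ and both sides are 1. Otherwise combine \re{h0}, \re{euler} and \re{vanish}. \fp

\section{Dependent points on the curve}

We now regard elements of $V_{m,n}$ as polynomials on $W$. Let $\hat X\subset W-0$ be the cone over $X$. If $F\in V_{m,n}$, $u\in\hat X$ and $w\in W$, then $F(w+bu)$ has degree $\le m$ in $b$. Hence for $u_1,\dots,u_r\in\hat X$, the form $F(\sum b_iu_i)$ has degree $\le m$ in each $b_i$. To such forms we apply the hard Lefschetz theorem for $(\Pj^m)^r$; compare Stanley \cite{st}, and Iarrobino \cite{ia} for its use with fat points.

\begin{stm}\label{lef}
Let $\partial=\sum\partial/\partial b_i$. If $2N>mr$, then $\partial^{2N-mr}$ is injective on the forms of degree $N$ in $b_1,\dots,b_r$ which have degree $\le m$ in each variable.
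\end{stm}

\pf. The polynomials of degree $\le m$ in each variable form the representation $(S^m\C^2)^{\otimes r}$ of $\mathfrak{sl}_2$. The lowering operator is $\partial$, and the forms of degree $N$ have weight $2N-mr$. \fp

\begin{stm}\label{span}
If $u_1,\dots,u_r\in\hat X$ have sum zero and $2(m+n)>mr$, then every $F\in V_{m,n}$ vanishes on their span.
\end{stm}

\pf. The form $F(\sum b_iu_i)$ is annihilated by $\partial$, so it is zero by \re{lef}. \fp

The residue theorem supplies such points. Suppose that $\La=\co(Z-D)$, where $Z$ and $D$ are disjoint effective divisors and $Z$ is reduced. Sections of $K\La$ are then 1-forms with at worst simple poles on $Z$. For $z\in Z$, the functional $u_z=\Res_z$ is a point of $\hat X$ over $z$, and $\sum u_z=0$.

Take $D=0$ and let $\Pi\subset W$ be the span of the $u_z$. Since $2(m+n)-md=-h$, every $F\in V_{m,n}$ vanishes on $\Pi$ when $h<0$. A form which deforms with $\La$ has to vanish there to higher order.

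\begin{stm}\label{rigid}
Suppose that $h<0$ and that $\dim V_{m,n}$ is constant on $\Pic^dX$. If $\La=\co(Z)$ with $Z$ effective and reduced, then every $F\in V_{m,n}(\La)$ has multiplicity $\ge-h$ along $\Pi$.
\end{stm}

\pf. Let $w\in W$. Since $X-Z$ spans $\Pj W$, we can write
$$w(\omega)=\sum_\nu c_\nu\,(\omega/d\zeta_\nu)(y_\nu),$$
where the $y_\nu\in X-Z$ are distinct and $\zeta_\nu$ is a local coordinate centred at $y_\nu$. For small $t$, let $y_\nu(t)$ be the point $\zeta_\nu=-c_\nu t$, and put $\La_t=\co(Z+\sum_\nu(y_\nu(t)-y_\nu))$.

The spaces $H^0(K\La_t)$ form a holomorphic vector bundle over a disc. Near $y_\nu$, an element of $H^0(K\La_t)$ has the form $\psi_\nu(\zeta_\nu)\,\zeta_\nu\,d\zeta_\nu/(\zeta_\nu+c_\nu t)$ with $\psi_\nu$ holomorphic. Let $u_z(t)$ be the residue at $z\in Z$, and let $w(t)$ be the functional $\sum_\nu c_\nu\psi_\nu(-c_\nu t)$. These are holomorphic sections of the dual bundle, and $w(0)=w$. The residue theorem gives
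$$\sum_zu_z(t)=t\,w(t).$$

The space $V_{m,n}(\La_t)$ is the kernel of the map of vector bundles
$$S^{m+n}H^0(K\La_t)\longrightarrow S^{n-1}H^0(K\La_t)\otimes H^0((K\La_t)^{m+1})$$
which restricts derivatives of order $n-1$ to the curve. By hypothesis this has constant rank. So $F$ extends to a holomorphic family $F_t\in V_{m,n}(\La_t)$.

Put $G_t(b)=F_t(\sum b_zu_z(t))$. For every $r$,
$$\partial^rG_t=t^r\,(\partial^r_{w(t)}F_t)\Big(\sum b_zu_z(t)\Big),$$
where $\partial_w$ is the derivative in the direction $w$. Taking $r=-h$ and using \re{lef}, we find that $t^{-h}$ divides $G_t$. Now take $r<-h$, divide the same identity by $t^r$, and set $t=0$. This shows that $\partial_w^rF$ vanishes on $\Pi$. As $w$ was arbitrary, all derivatives of $F$ of order $<-h$ vanish on $\Pi$. \fp

\section{A Clifford bound}

The aim of this section is the following theorem.

\begin{stm}\label{cliff}
If $d\le2g$ and $n>em$, then $V_{m,n}=0$.
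\end{stm}

The inclusion $H^0(K\La)\subset H^0(K\La(x))$ gives $V_{m,n}(\La)\subset V_{m,n}(\La(x))$, so we may increase $d$ as long as $e$ does not change. If $d\ge2g-2$, then $e=g-1$ and we may take $d=2g$. In that case $h<0$, and the result is \cite[(6.4)]{th}.

Otherwise put $q=e+1$. We may assume, and do for the rest of the section, that
$$\deg K\La=4q-1,\qquad 3\le d\le2g-3.$$
The hypothesis now reads $m+n>mq$. By \re{span}, it suffices to fill an open subset of $W$ with spans of $2q$ points of $\hat X$ having sum zero.

\begin{stm}\label{bpf}
There is a base-point-free line bundle $A$ of degree $2q$ with $H^0(A\La^{-1})\ne0$.
\end{stm}

\pf. Put $s=2q-d=2g-1-2q$. Then $s$ is odd, $1\le s\le g-2$, and $M=K\La^{-1}$ has degree $2s-1$.

First case: $h^0(M)\le s-1$. Then $h^0(M(x))\le s$ for all $x$, and we claim that $h^0(M(x))\le s-1$ for all but finitely many $x$. If $H^0(\La)\ne0$, then $h^0(M(x))=h^0(M)$ unless $x$ is a base point of $\La$. If $H^0(\La)=0$, then $h^0(M(x))=2s+1-g\le s-1$. This proves the claim. Hence the divisors in all the systems $|M(x)|$ form a family of dimension $\le s-1$, and a general $D\in X_s$ is contained in none of them. For $A=\La(D)$ we then have $H^1(A(-x))=H^0(M(x-D))^*=0$ for all $x$. So $A$ has no base points.

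Second case: $h^0(M)\ge s$. For any $D'\in X_{s-1}$, the bundle $A=K(-D')$ has degree $2q$, and $A\La^{-1}=M(-D')$ has a section. If $X$ is hyperelliptic, take $D'$ to be $(s-1)/2$ fibres of the double cover. If not, take $D'$ to be $s-1$ points of a general canonical divisor. By the general position theorem \cite[III \S1]{acgh}, this divisor is reduced and any $g-1$ of its points impose independent conditions on $|K|$. Either way $A$ has no base points. \fp

Write $A=\La(D)$ with $D$ effective, and put $B=K(-D)=K\La A^{-1}$. This is special of degree $2q-1$, so $h^0(B)\le q$ by Clifford's theorem.

\begin{stm}\label{split}
There is a reduced divisor $Z=Z_1+Z_2\in|A|$, disjoint from $D$, such that $H^0(B(-Z_1))=H^0(B(-Z_2))=0$.
\end{stm}

\pf. Let $Z$ be a general fibre of the map $X\to\Pj^1$ given by a base-point-free pencil in $|A|$. For $S\subset Z$ let $\rho(S)=h^0(B)-h^0(B(-S))$, the rank of the evaluation functionals at the points of $S$. Since $\deg B<2q$, we have $\rho(Z)=h^0(B)\le q$. We need two disjoint bases among these functionals. By a theorem of Edmonds \cite{ed}, they exist if and only if
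$$|Z-S|\ge2(\rho(Z)-\rho(S))\qquad\text{for all }S\subset Z.$$

Over a dense Zariski open subset of $\Pj^1$ the cover is unramified and, by semicontinuity, the ranks of all subsets of the fibre are locally constant. So the monodromy group preserves $\rho$. It acts transitively on $Z$, since $X$ is irreducible. The translates of one basis under this group therefore have on average $\rho(Z)|Z-S|/2q\le|Z-S|/2$ elements outside $S$. But every basis has at least $\rho(Z)-\rho(S)$ elements outside $S$. This proves the inequality. \fp

\pf\ of \re{cliff}. Consider the map
$$\Psi:\hat X^Z\times\C^Z\longrightarrow W\oplus W,\qquad(u,b)\longmapsto\Big(\sum u_z,\ \sum b_zu_z\Big).$$
We examine it at the point where $u_z=\Res_z$, and where $b_z$ is 0 on $Z_1$ and 1 on $Z_2$. Its value there has the form $(0,w_0)$.

Suppose that $(s_1,s_2)\in H^0(K\La)^2$ annihilates the image of the derivative. Varying the $b_z$ shows that $s_2$ vanishes on $Z$. Varying the $u_z$ shows that $s_1$ vanishes on $2Z_1$ and that $s_1+s_2$ vanishes on $2Z_2$. Hence $s_1$ vanishes on $Z+Z_1$, and $s_1+s_2$ vanishes on $Z+Z_2$. As $K\La(-Z)=B$, both are zero by \re{split}.

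So $\Psi$ is a submersion at this point, and its image contains $(0,w)$ for all $w$ near $w_0$. By \re{span} every $F\in V_{m,n}$ vanishes at all such $w$, and is therefore zero. \fp

\section{How the dimension varies with $\La$}

\begin{stm}\label{jump}
Suppose that $d\le2g-2$ and $h\le-2$. Then $\dim V_{m,n}(\La)$ is not constant on $\Pic^dX$ in either of the following cases:

{\rm(i)} $X$ is arbitrary and $n\le m[d/2]$;

{\rm(ii)} $X$ is hyperelliptic and $n\le em$.
\end{stm}

By \re{rigid}, it is enough to find a reduced divisor $Z$ of degree $d$ and a nonzero $F\in V_{m,n}(\co(Z))$ of multiplicity $<-h$ along $\Pi$. We write $I$ for the ideal of $\Pi$.

Our forms are built from determinants. Suppose that $AB=K\La$, and that $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_r$ are sections of $A$ and $B$. The matrix $(\alpha_\mu\beta_\nu)$ of linear forms on $W$ has rank $\le1$ on $\hat X$, so its determinant lies in $V_{1,r-1}$. By the Cauchy--Binet formula, the value of this determinant at $\sum b_zu_z$ is
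\begin{equation}\label{cb}
\sum_{S\subset Z,\ |S|=r}\gamma_S\prod_{z\in S}b_z,
\end{equation}
where $\gamma_S\ne0$ if and only if the $\alpha_\mu$ restrict to a basis of $A|_S$ and the $\beta_\nu$ to a basis of $B|_S$.

\begin{stm}\label{forms}
Let $2\le j\le g-1$. On any $X$ there is a reduced divisor $Z$ of degree $2j$ with the following property. For $\La=\co(Z)$ there are $P,G\in V_{1,j-1}$, $Q\in V_{1,j}$, and a nonzero linear form $\lambda\in I$, such that

{\rm(i)} $Q\equiv\lambda P$ modulo $I^2$;

{\rm(ii)} $\partial_{u_z}P\notin I$ for every $z\in Z$;

{\rm(iii)} $P$ and $G$ are linearly independent modulo $I$.
\end{stm}

\pf. Divide a general canonical divisor as $Z+D+D'$, with $\deg D=\deg D'=g-1-j$. If $X$ is hyperelliptic, do this so that $Z$ consists of $j$ fibres of the double cover and $D'$ is conjugate to $D$. Call a subset $S\subset Z$ of size $j$ {\em good} if
$$h^0(K(-D-S))=h^0(K(-D'-S))=1.$$
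If $X$ is not hyperelliptic, every $S$ is good by the general position theorem. If it is hyperelliptic, any $S$ meeting each of the $j$ fibres once is good. So each $z\in Z$ lies in a good subset.

Take $A=K(-D)$ and $B=K(-D')$, so that $AB=K\La$. Each has at least $j+1$ independent sections, and exactly $j+1$ since a good subset exists. Choose bases $\alpha_0,\dots,\alpha_j$ and $\beta_0,\dots,\beta_j$ in which $\alpha_0$ and $\beta_0$ vanish on $Z$. Let $Q=\det(\alpha_\mu\beta_\nu)$, let $\lambda=\alpha_0\beta_0$, and let $P$ be the minor complementary to $\lambda$. The zeroth row and column lie in $I$, which gives (i). The coefficient $\gamma_S$ of $P$ in \re{cb} is nonzero for every good $S$, which gives (ii).

For (iii), fix a good $S$. As $j\ge2$, we can also fix a subset $S'\subset Z$ of size $j$ other than $S$ and $Z-S$. By Riemann--Roch $h^0(\co(D+S))=1$, so $S$ is linearly equivalent to neither $S'$ nor $Z-S'$. The theta divisor in $\Pic^{g-1}X$ is irreducible and is preserved by no nonzero translation. Hence there is a line bundle $A'$ of degree $g-1+j$ such that $A'(-S)$ has a section, while $A'(-S')$ and $A'(-Z+S')$ have none.

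Put $B'=K\La A'^{-1}$. By Serre duality $B'(-S')$ has no sections either. So $h^0(A')=h^0(B')=j$, and the determinant $G$ formed from bases of these spaces has $\gamma_{S'}\ne0$ and $\gamma_S=0$. Since $P$ has $\gamma_S\ne0$, (iii) follows. \fp

\pf\ of \re{jump}(i). Suppose first that $d=2j$. Then $a=-h/2$ satisfies $1\le a\le m$. By \re{forms}, the form $Q^aP^{m-a}\in V_{m,n}$ has multiplicity $a<-h$ along $\Pi$.

Now suppose that $d=2j-1$, so that $-m\le h\le-2$ and $m+h$ is even. Start with the divisor $Z$ of degree $2j$ in \re{forms}. The function $P/G$ is not constant on $\Pi$. So for some $z\in Z$, writing a dot for $\partial_{u_z}$, we have $G\dot P-P\dot G\notin I$. Put
$$R_0=G\dot P-P\dot G,\qquad R_1=\dot Q,\qquad R_2=G\dot Q-Q\dot G.$$
Since $\ddot P=\ddot G=\ddot Q=0$, we have $\dot R_i=0$. So the $R_i$ are forms on $W/\C u_z=H^0(K(Z-z))^*$. Differentiation lowers multiplicity along $X$ by at most 1. Hence for the line bundle $\co(Z-z)$ of degree $d$,
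$$R_0\in V_{2,2j-3},\qquad R_1\in V_{1,j-1},\qquad R_2\in V_{2,2j-2}.$$
The corresponding values of $h$ are $0$, $-1$ and $-2$.

Because $u_z\in\Pi$, the derivation $\partial_{u_z}$ preserves $I^2$ and annihilates $\lambda$. So $R_1\equiv\lambda\dot P$ and $R_2\equiv\lambda R_0$ modulo $I^2$. The multiplicities of $R_0,R_1,R_2$ along $\Pi/\C u_z$, which is the span of $Z-z$, are therefore $0,1,1$. It follows that
$$R_2\,R_1^{-h-2}\,R_0^{(m+h)/2}\in V_{m,n}$$
has multiplicity $-h-1$ there. \fp

\pf\ of \re{jump}(ii). Put $j=[d/2]$. By (i) we may assume $n>mj$. Let $x:X\to\Pj^1$ be the double cover. Let $Z$ consist of the fibres over $j$ general points $a_1,\dots,a_j\in\C$, together with one further general point if $d$ is odd. Then $K\La$ is $x^*\co(g-1+j)$, twisted by that point if there is one. So each polynomial $p(x)$ of degree $\le g-1+j$ determines a linear form $c(p)$ on $W$, and the map $c$ is injective.

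Since $e=[(g-1+j)/2]$, we have Hankel determinants
$$H_r=\det\big(c(x^{\mu+\nu})\big)_{0\le\mu,\nu\le r}\in V_{1,r},\qquad0\le r\le e.$$
At a general point of $\Pi$ we have $c(p)=\sum_i\kappa_i\,p(a_i)$ with all $\kappa_i\ne0$. So $H_{j-1}$ takes the value $\prod\kappa_i\prod_{i<i'}(a_i-a_{i'})^2$ there, and does not lie in $I$.

For $r\ge j$, put $p_0=\prod(x-a_i)$ and compute $H_r$ in the basis $1,x,\dots,x^{j-1}$, $p_0,xp_0,\dots,x^{r-j}p_0$. Every entry outside the leading $j\times j$ block lies in $I$. Hence
$$H_r\equiv H_{j-1}\det\big(c(p_0^2\,x^{\mu+\nu})\big)_{0\le\mu,\nu\le r-j}\pmod{I^{r-j+2}}.$$
The last factor is a Hankel determinant in independent linear forms belonging to $I$, so it is nonzero. Thus $H_r$ has multiplicity exactly $r+1-j$ along $\Pi$.

Write $n=r_1+\dots+r_m$ with $j\le r_i\le e$. The product of the $H_{r_i}$ lies in $V_{m,n}$ and has multiplicity $m+n-mj$ along $\Pi$. This is less than $-h$, because
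$$-h-(m+n-mj)=n-m(d-j-1)\ge n-mj>0.$$
This completes the proof. \fp

The nonzero form $H_e\in V_{1,e}$ exists for every $d$. So the bound in \re{cliff} is attained for every $g$ and every $d\le2g$.

\section{The degrees $2g-1$ and $2g-2$}

In both of these degrees $e=g-1$. We show that the case $h<0$ can be reduced to the case $h\ge0$, where \re{formula} applies.

\begin{stm}\label{fixed}
Suppose that $d=2g-1$ or that $\La=K$. If $h<0$ and $n\le m(g-1)$, then $V_{m,n}\cong V_{k,k(d/2-1)}$, where $k=m+h/(2g-d)$.
\end{stm}

\pf. In both cases $h^0(\La)=g$. Let $\delta\in V_{1,g-1}$ be the determinant formed from bases of $H^0(\La)$ and $H^0(K)$. It vanishes at $w$ if and only if $w$ annihilates $sH^0(K)$ for some nonzero $s\in H^0(\La)$. So its zero set is the union of the spans of the divisors $Z\in|\La|$. These spans have codimension $g$, and $\dim|\La|=g-1$. Hence $\delta\ne0$, and $\delta$ is the $a$th power of an irreducible form for some $a$.

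Since $X$ spans $\Pj W$, the multiplicity along $X$ of any nonconstant form is less than its degree. So $\delta$ has multiplicity $\le g-a$. It follows that $a=1$ and that the multiplicity is exactly $g-1$.

A general $Z\in|\La|$ is reduced, because $\La$ is either base-point-free or of the form $K(x)$. So by \re{span}, every $F\in V_{m,n}$ is divisible by $\delta$. The hypotheses force $m\ge1$ and $n\ge g-1$, and we obtain $V_{m,n}=\delta\,V_{m-1,n-g+1}$. This step preserves the inequality $n\le m(g-1)$ and increases $h$ by $2g-d$, which divides $h$. Repeat it until $h=0$. \fp

\begin{stm}\label{dual}
Suppose that $d=2g-2$ and $\La\ne K$. Then, with the convention of \re{h0},
$$V_{m,n}(\La)\cong V_{m+h,\ n+h(g-1)}(K^2\La^{-1}).$$
\end{stm}

\pf. Let $\cp^\circ\subset\cp$ be the open set where $h^0(E)=1$. We claim that its complement has codimension $\ge2$. It is enough to look at $\cs_0$ and $\cs_1$. For $D$ of degree $i\le1$, the bundle in \re{ext} has a second section if and only if its extension class annihilates $sH^0(K(-D))$ for some nonzero $s\in H^0(\La(-D))$. For each $s$ this imposes $g-i$ conditions, and $s$ moves in a projective space of dimension $\le g-2$. So this locus has codimension $\ge2-i$ in $\cs_i$, which proves the claim.

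Where $h^0(E)\le1$, the complex $R\pi_*\be$ is locally of the form $\co\to\co$, and $f$ identifies $\cp^\circ$ with the zero scheme of the differential. On $\cp^\circ$, therefore, $R^0\pi_*\be=\co(-1)$ and $R^1\pi_*\be=\Theta(-1)$. By Serre duality, $E\mapsto E^*K$ identifies $\cp^\circ$ with the corresponding open set for $K^2\La^{-1}$, and preserves $\Theta$. The tautological line for $K^2\La^{-1}$ is $\co'(-1)=(R^1\pi_*\be)^*=\Theta^{-1}(1)$. So $\Theta^m(h)=\Theta^{m+h}\otimes\co'(-h)$, and the result follows from \re{depth} and \re{h0}. \fp

The indices on the right have $-h$ in place of $h$. So when $h<0$, the space on the right is either covered by \re{formula} or, if its second index is negative, consists of all forms of a given degree. For example, take $g=3$, $d=4$ and $(m,n)=(3,4)$, so that $h=-2$. Then $\dim V_{m,n}$ is 6 for $\La\ne K$ and 28 for $\La=K$, whereas $T=-6$.

\section{The classification}

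\begin{stm}\label{main}
Let $X$ have genus $g\ge2$, let $\La$ have degree $d\ge3$, and let $m,n\ge0$. Put $h=(d-2)m-2n$ and $e=[(d+2g-2)/4]$. Exactly one of the following cases occurs.

{\rm(i)} $h\ge-1$. Then $\dim V_{m,n}=T(g,d,m,n)$.

{\rm(ii)} $h\le-2$ and $n>em$. Then $V_{m,n}=0$.

{\rm(iii)} $h\le-2$, $n\le em$ and $d=2g-1$. Then, with $k=m+h$,
$$\dim V_{m,n}=\left(\frac{k+2}{2}\right)^{g-1}\sum_{j=1}^{k+1}\frac{(-1)^{j+1}}{\big(\sin\frac{j\pi}{k+2}\big)^{2g-2}}.$$

{\rm(iv)} $h\le-2$, $n\le em$ and $d\le2g-2$. Then $\dim V_{m,n}$ is not determined by $g,d,m,n$. It varies with $\La$ on every hyperelliptic curve. It does so on every curve if $n\le m[d/2]$, and in particular if $h=-2$.
\end{stm}

\pf. If $d\ge2g$, then $e\le(d-2)/2$, so $h<0$ implies $n>em$. Hence the four cases are exhaustive. Case (i) is \re{formula}. Case (ii) is \re{cliff} for $d\le2g$, and \cite[(6.4)]{th} for $d\ge2g$. Case (iii) follows from \re{fixed} and the Verlinde formula \cite[(5.11), (7.10)]{th}.

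Case (iv) is \re{jump}. For its last assertion, note that $m\ge1$, and that $h=-2$ means $n=m(d-2)/2+1$. If $d$ is odd this forces $m$ to be even. So $n\le m[d/2]$ for either parity of $d$. \fp

For every $d\le2g-2$, the pair $(m,n)=(2,d-1)$ belongs to case (iv). Consequently the function $(m,n)\mapsto\dim V_{m,n}$ depends only on $g$ and $d$ if and only if $d\ge2g-1$.

\end{document}
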